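# Left nilpotency of skew braces without finiteness assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cedó, Smoktunowicz and Vendramin proved that a finite skew brace of nilpotent type is left nilpotent if and only if its multiplicative group is nilpotent. We extend this to skew braces of any cardinality by showing that non-nilpotent commutative radical rings are the only obstruction, and we bound the left nilpotency class. It follows that the finite theorem holds verbatim in stable, simple, ω-categorical and o-minimal theories. We also prove that whenever both groups are nilpotent, multiplicative commutators act unipotently, with index bounded in terms of the two nilpotency classes.

## 1. Introduction

A *skew brace* is a set $A$ with two group structures $N=(A,+)$ and $G=(A,\circ)$ such that $a\circ(b+c)=a\circ b-a+a\circ c$. The group $G$ acts on $N$ by the automorphisms $\lambda_a(b)=-a+a\circ b$, and a *left ideal* is a $G$-invariant subgroup of $N$. Put
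$$a*b=\lambda_a(b)-b,\qquad A^1=A,\qquad A^{n+1}=\langle a*b: a\in A,\ b\in A^n\rangle_+ .$$
We call $A$ *left nilpotent* if some $A^n$ is zero. It is a *brace* if $N$ is abelian, *of nilpotent type* if $N$ is nilpotent, and *binilpotent* if both $N$ and $G$ are nilpotent.

### Known results

A finite skew brace of nilpotent type is left nilpotent if and only if $G$ is nilpotent. This is due to Cedó, Smoktunowicz and Vendramin [2, Theorem 4.8], and for braces to Smoktunowicz [9]. The "only if" part does not need finiteness [5, Theorem 5.13]. The "if" part fails for infinite skew braces, for instance for the radical ring $p\mathbb Z_p$. An infinite binilpotent skew brace is known to be left nilpotent in the following cases.

* It satisfies a suitable rank restriction, such as $N$ being minimax. This follows from the work of Amberg, Franciosi and de Giovanni on triply factorized groups [1], applied to $N\rtimes G$.
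* It is ω-categorical **and** satisfies the chain condition $\mathfrak M_c$ (Ferrara, Invitti, Trombetti and Wagner [5]).
* It has finite Morley rank **and** is connected (the same authors [6], September 2026).

In [6] it is suggested that these results reflect a general behaviour of tame skew braces.

### New results

A radical ring is a brace under $a\circ b=a+ab+b$, and then $a*b=ab$. A *commutative section* of $A$ is a quotient of a sub skew brace of $A$ that is a commutative radical ring.

**Theorem A.** *A skew brace $A$ of nilpotent type is left nilpotent if and only if its multiplicative group is nilpotent and every commutative section of $A$ is a nilpotent ring.*

*Moreover, suppose that $G$ and $N$ have classes at most $c\ge1$ and $d\ge 1$, and that $R^m=0$ for every commutative section $R$, where $m\ge2$. Then $A^{n+1}=0$ for*
$$n=d+(m^c-2)\frac{d(d+1)}2 .$$
*In particular, $A^{m^c}=0$ if $A$ is a brace.*

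Finite radical rings are nilpotent, so Theorem A contains [2, Theorem 4.8]. The bound gives further information in the finite case. For example, it applies if all prime divisors of $|A|$ exceed $m$ and, for each $a\in A$, some $*$-product of $m$ copies of $a$ vanishes. Indeed, linearizing $r^m=0$ in a commutative section $R$ gives $m!\,R^m=0$.

**Theorem B.** *A binilpotent skew brace that is not left nilpotent has a non-nilpotent commutative section that is definable without parameters. Consequently, a skew brace $A$ of nilpotent type is left nilpotent if and only if $(A,\circ)$ is nilpotent, provided that any one of the following holds:*

1. *the theory of $A$ does not have the strict order property (for example, it is stable or simple);*
2. *$A$ is ω-categorical;*
3. *$A$ is definable in an o-minimal structure.*

Part 1 extends the nilpotency theorem of [6] from connected skew braces of finite Morley rank to all stable skew braces. Part 2 removes the hypothesis $\mathfrak M_c$ from the result of [5].

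The last theorem describes what remains true with no extra hypothesis. Write $x*_k a=x*(x*\cdots(x*a)\cdots)$, with $k$ copies of $x$.

**Theorem C.** *Let $A$ be any skew brace for which $G$ and $N$ are nilpotent, of classes at most $c$ and $d$.*

1. *For all $x\in G'$ and $a\in A$ there is $k$ with $x*_ka=0$. If $x$ is a single commutator, then $k$ can be chosen to depend only on $c$ and $d$.*
2. *$G$ acts trivially on every simple section of the $G$-module $N/N'$. In particular, if $A$ is a brace and $L_2\subset L_1$ are left ideals with no left ideal strictly between them, then $A*L_1\subseteq L_2$.*
3. *Every commutative section of $A$ is nil if and only if for all $x,a\in A$ there is $k$ with $x*_ka=0$.*

For finite $A$, part 2 again yields left nilpotency, by fact (T) below. We make no claim in part 2 about simple sections inside $N'$.

### Conventions

The augmentation ideal of $\mathbb ZH$ is written $I_H$, and $I=I_G$. A group element $x$ is *unipotent* on a module if $x-1$ acts nilpotently. It is *locally unipotent* if each vector is killed by some power of $x-1$. We say that $G$ *acts nilpotently* on a group $N$ if the series $N,[G,N],[G,[G,N]],\dots$ reaches the trivial group. For a skew brace this series is $(A^n)$.

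We use the following standard facts.

**(T)** If $G$ acts on a group $N$, then commutation makes $\gamma_i(N)/\gamma_{i+1}(N)$ a $G$-quotient of $(N/N')^{\otimes i}$. For $i\ge2$ it is also a $G$-quotient of $(N/N'Z(N))^{\otimes i}$. If $M$ is a $G$-module with $I^kM=0$, then $I^{i(k-1)+1}M^{\otimes i}=0$.

## 2. Proof of Theorem A

Let $L\supseteq N'$ be a left ideal of $A$. Put $M=N/L$, and let $\pi:A\to M$ be the natural map. Then $\pi(g\circ h)=\pi(g)+g\pi(h)$. Hence
$$W=W(L)=\mathbb Ze\oplus M,\qquad ge=e+\pi(g),$$
is a $G$-module containing $M$. Since $\pi$ is surjective, we have $IW=Ie=M$ and
$$W=\mathbb ZGe,\qquad Ge=e+Ie. \tag{1}$$
If $M_1=L_1/L$ is a submodule of $M$, then $L_1$ is a left ideal and $W/M_1=W(L_1)$.

Let $J=\operatorname{Hom}_G(W,M)$, which is an ideal of $\operatorname{End}_G(W)$. Let $R(L)$ be the centre of the ring $J$, and put
$$A(L)=\{a\in A:\pi(a)\in R(L)e\}.$$

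**Lemma 1.** *Suppose that $G$ is nilpotent. Then $R(L)$ is a commutative radical ring, $A(L)$ is a sub skew brace, and $A(L)/L\cong R(L)$. If the action of $z\in G$ on $W$ commutes with that of $G$, then $z-1$ acts as an element of $R(L)$.*

*Proof.* Let $\varphi\in J$. Then $1+\varphi$ maps the transitive $G$-set $e+M$ equivariantly into itself, and hence onto itself.

Write $(1+\varphi)e=ge$, and let $H$ be the stabilizer of $e$. Then $H\subseteq gHg^{-1}$. The groups $H\cap\gamma_i(G)$ and $gHg^{-1}\cap\gamma_i(G)$ have the same image in $\gamma_i(G)/\gamma_{i+1}(G)$, so they are equal by descending induction on $i$. Thus $H=gHg^{-1}$, which means that $1+\varphi$ is injective on $e+M$.

It follows that $1+\varphi$ is bijective on $M$. It is the identity on $W/M$, so it has an inverse in $1+J$. Therefore $J$ is a radical ring, and so is its centre.

The additive map $J\to M$, $\varphi\mapsto\varphi(e)$, is injective. When $\pi(a)\in Je$, let $\varphi_a\in J$ be the element with $\varphi_a(e)=\pi(a)$. For two such elements $a,b$ we have
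$$\pi(a*b)=(a-1)\varphi_b(e)=\varphi_b((a-1)e)=\varphi_b\varphi_a(e). \tag{2}$$
Hence the additive subgroup $A(L)$ is closed under $\circ$. The map $a\mapsto\varphi_a$ sends it onto $R(L)$, preserves $+$ and $\circ$, and has kernel $L$.

Given $a\in A(L)$, choose $b\in A(L)$ with $\varphi_a\circ\varphi_b=0$ in the adjoint group of $R(L)$. Then $a\circ b\in L$. Left ideals are subgroups of $G$, so $a^{-1}=b\circ(a\circ b)^{-1}\in A(L)$. Thus $A(L)$ is a sub skew brace.

Finally, for $z$ as in the statement, $z-1$ acts as an element of $J$ that commutes with every $G$-endomorphism of $W$. ∎

*Proof of Theorem A.* Suppose that $G$ has class at most $c$ and that all commutative sections are nilpotent. We prove the following by induction on $j$:

> If $\gamma_{j+1}(G)$ acts trivially on $W=W(L)$, then $I^kW=0$ for some $k$. If all commutative sections satisfy $R^m=0$, then one can take $k=m^j$.

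The case $j=0$ is clear. Let $j\geq1$ and $Z=\gamma_j(G)$. On $W$, the group $Z$ commutes with $G$. By Lemma 1, $I_Z^rW=0$ for any $r$ with $R(L)^r=0$.

The subgroup $I_ZW$ is a submodule of $M$, and $Z$ acts trivially on $W/I_ZW$. By induction, $I^kW\subseteq I_ZW$ for some $k$. Therefore
$$I^{kr}W\subseteq I_Z^rW=0 .$$
In the uniform case we may take $k=m^{j-1}$ and $r=m$. This completes the induction.

Take $L=N'$ and $j=c$. Then $G$ acts nilpotently on $N/N'$, and hence on $N$ by (T). In the uniform case, $I^{m^c-1}$ kills $N/N'=IW$. By (T), $A^{n+1}=0$ for
$$n=\sum_{i=1}^d\bigl(i(m^c-2)+1\bigr),$$
which is the stated bound.

Conversely, let $A$ be left nilpotent and of nilpotent type. All its sections are left nilpotent, so its commutative sections are nilpotent rings. Refining the lower central series of $N$ gives a finite $G$-invariant central series on whose factors $G$ acts trivially. The stability group of a finite series is nilpotent [7, Theorem 1], so $\lambda(G)$ is nilpotent. Also, $N$ lies in a finite term of the upper central series of $N\rtimes\lambda(G)$. Hence $N\rtimes\lambda(G)$ is nilpotent, and $G$ embeds in it by $a\mapsto(a,\lambda_a)$. ∎

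**Example.** For $c=1$, the bound $A^{m^c}=0$ for braces is attained by nilpotent commutative rings. It is also attained for $m=c=2$, as follows.

On the $\mathbb F_2$-space with basis $e,e_1,e_2,e_3$, define
$$X:\ e\mapsto e_1\mapsto e_2\mapsto e_3\mapsto0,\qquad Y:\ e\mapsto e_3,\quad e_1\mapsto e_2+e_3,\quad e_2,e_3\mapsto0 .$$
The maps $1+X$ and $1+Y$ generate a dihedral group of order 8 acting regularly on $e+\langle e_1,e_2,e_3\rangle$. This makes $A=\langle e_1,e_2,e_3\rangle$ a brace with $A^2=\langle e_2,e_3\rangle$ and $A^3=\langle e_3\rangle\ne0$.

A subbrace of index 2 must equal $A^2$, on which $*$ vanishes. There is no ideal of order 2, because the multiplicative centre $\{0,e_2\}$ is not a left ideal. So every commutative section has zero multiplication.

## 3. Proof of Theorem B

In this section "definable" means definable without parameters in $(A,+,\circ)$, unless stated otherwise. Let $A$ be binilpotent.

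If $L\supseteq N'$ is a definable left ideal, then $A(L)$ is definable. Indeed, $v\in M$ lies in $Je$ if and only if $\pi(a)\mapsto(a-1)v$ is a well-defined additive map $M\to M$, and this is a first-order condition. By (2), centrality in $J$ is also first-order.

Assume that $R(L)$ is nilpotent for every such $L$. To prove the first assertion of the theorem, we must show that $A$ is left nilpotent.

**Step 1.** *$G$ acts nilpotently on $W=W(L)$ for every definable left ideal $L\supseteq N'$.*

We use induction on $j$, where $\gamma_{j+1}(G)$ acts trivially on $W$. The case $j=0$ is clear. For $j\ge1$, put $Z=\gamma_j(G)$. By Lemma 1, $I_Z^rW=0$ for some $r\geq 1$, and we use a second induction on $r$. If $r=1$, the induction on $j$ applies.

Let $r\ge2$. The submodule $M_0=\{v\in M:I_Zv=0\}$ is definable, because $Z$ is generated by the commutators of weight $j$. It contains $I_Z^{r-1}W$. The induction on $r$, applied to $W/M_0$, gives $I^kW\subseteq M_0$ for some $k$. Hence
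$$I^kI_ZW=I_ZI^kW=0.$$
So the definable submodule $M_1=\{v\in M:I^kv=0\}$ contains $I_ZW$. By the induction on $j$, $G$ acts nilpotently on $W/M_1$, and therefore on $W$.

**Step 2.** *$G$ acts nilpotently on $\bar N=N/L$ for every definable left ideal $L$ that is normal in $N$.*

We use induction on the class of $\bar N$. The abelian case is Step 1. In general the centre of $\bar N$ is definable, so $G$ acts nilpotently on $\bar N/Z(\bar N)$. By (T), it acts nilpotently on $\gamma_i(\bar N)/\gamma_{i+1}(\bar N)$ for all $i\ge2$. Hence $\bar N'\subseteq U_k$ for some $k$, where $U_k=\bar N\cap Z_k(\bar N\rtimes G)$.

Each $U_k$ is definable, because $u\in U_{k+1}$ if and only if $[u,n]\in U_k$ and $gu-u\in U_k$ for all $n\in\bar N$ and $g\in G$. By Step 1, $G$ acts nilpotently on $\bar N/U_k$. It also acts nilpotently on $U_k$, and hence on $\bar N$.

Taking $L=0$ proves the first assertion.

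**The three cases.** By Theorem A, it remains to show that a definable commutative section $R$ is nilpotent in each case.

Suppose that it is not. We use the classical principal ideal argument (compare [4]). For any $n$, choose $v_1,\dots,v_n\in R$ with $v_1\cdots v_n\ne0$, and put $w_i=v_1\cdots v_i$. In a radical ring, $w=wr$ implies $w=0$. Thus $w_{i+1}\in w_iR\setminus w_{i+1}R$, and so
$$w_1R\supsetneq w_2R\supsetneq\dots\supsetneq w_nR .$$
The preimages of the ideals $wR$ therefore form a uniformly definable family of subgroups of $N$, with parameter $w$, that contains arbitrarily long finite chains.

This gives the strict order property, which settles case 1. By compactness, some elementary extension has an infinite strictly descending chain in this family. Groups definable in o-minimal structures satisfy the descending chain condition on subgroups definable with parameters [8], which settles case 3.

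In case 2, the ring $R$ is finite or ω-categorical. By the Ryll-Nardzewski theorem, each $r\in R$ generates a finite subring. So some power of $r$ is idempotent, and hence zero. Thus $R$ is nil. Finite nil rings are nilpotent, and so are ω-categorical nil rings, by Cherlin's theorem [3]. ∎

## 4. Central commutators are unipotent

The following statement about modules is the main step towards Theorem C.

**Proposition 2.** *Let $G$ be a nilpotent group, and let $W=\mathbb ZGe$ be a module with $Ge=e+Ie$. If the action of $y\in G'$ on $W$ commutes with that of $G$, then $y$ is unipotent on $W$.*

We argue by contradiction. We pass to an irreducible representation in which $y\neq 1$, and show that the image of $G$ in it is abelian.

### 4.1. Reduction to a simple module

Suppose that $t=y-1$ is not nilpotent on $W$. Then $W[t^{-1}]$ is a nonzero cyclic module over the polynomial ring $\mathbb ZG[T]$, with $T$ acting as $t^{-1}$. Let $V$ be a simple quotient of it, and let $K$ be the centre of the division ring $\operatorname{End}_{\mathbb ZG[T]}(V)$. Replace $G$ and $e$ by their images in $\mathrm{GL}(V)$ and $V$.

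Now $V$ is a simple $KG$-module, and
$$Z(G)\subseteq K^\times,\qquad t\in K^\times,\qquad e\neq0,\qquad Ge=e+Ie .$$
Since $0\notin Ge$, we have $e\notin Ie$. Hence $t$ is not a root of unity, and the elements $t^j$ ($j\ge1$) are distinct. The group $G$ is non-abelian, because $1\ne y\in G'$. Let $c$ be its class.

Let $B$ be a maximal abelian normal subgroup of $G$. Since $G$ is nilpotent, $C_G(B)=B$. In particular $y\in B$.

Let $\Lambda$ be the $K$-span of $B$ in $\operatorname{End}_K(V)$, and let $\Sigma$ be the set of elements of $\Lambda$ that are injective on $V$. Put
$$Q=\Sigma^{-1}\Lambda,\qquad \tilde V=\Sigma^{-1}V.$$
The commutative ring $Q$ acts faithfully on $\tilde V$, and an element of $Q$ that is injective on $\tilde V$ is a unit. The group $G$ acts on $\tilde V$, and it acts on $Q$ by conjugation, which we write as $u\mapsto g(u)$.

By a *submodule* of $\tilde V$ we mean a subgroup invariant under both $Q$ and $G$. A nonzero submodule meets $V$ nontrivially, so the only submodules are $0$ and $\tilde V$.

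Call a commutative ring *regular* if it is von Neumann regular, that is, if each element is an idempotent times a unit. Equivalently, it is reduced and all its primes are maximal. In a regular ring $E$, non-zero-divisors are units, the localizations $E_{\mathfrak p}=E/\mathfrak p$ are fields, and $\operatorname{Spec}E$ is compact Hausdorff.

### 4.2. The annihilator of $e$

**Claim 1.** *There is a $G$-invariant regular $K$-subalgebra $E\subseteq Q$ with $B\subseteq E$ and $\operatorname{Ann}_E(e)=0$.*

*Proof.* By Zorn's lemma, choose $E$ maximal among the $G$-invariant regular $K$-subalgebras of $Q$ with $\operatorname{Ann}_E(e)=0$. Then $B\cap E$ is a normal subgroup of $G$.

Suppose that $B\not\subseteq E$. Choose $a\in B\setminus E$ that is central in $G$ modulo $B\cap E$. Then $g(a)\in E^\times a$ for all $g\in G$. So if $m\in E[Y]$ is monic, then $g(m(a))$ is a unit of $E$ times a monic polynomial in $a$ of the same degree. It follows that the vectors killed by some monic polynomial in $a$ form a submodule of $\tilde V$.

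*Case 1: this submodule is $0$.* Then $m(a)$ is a unit of $Q$ for every monic $m$. The fractions $p(a)/m(a)$, with $p\in E[Y]$ and $m$ monic, form a $G$-invariant ring $E_1$.

Since $E$ is regular, every $p\in E[Y]$ can be written as $\sum_i\varepsilon_iu_im_i$, with orthogonal idempotents $\varepsilon_i\in E$, units $u_i\in E$ and monic polynomials $m_i$. Thus each element of $E_1$ is an idempotent of $E$ times a unit of $E_1$. Hence $E_1$ is regular and $\operatorname{Ann}_{E_1}(e)=0$. This contradicts maximality.

*Case 2: this submodule is $\tilde V$.* Let $m(a)e=0$, with $m$ monic of degree $n$. Nilpotent groups are amenable, so $\operatorname{Spec}E$ carries a $G$-invariant Borel probability measure $\mu$.

For $w\in\tilde V$ and $\mathfrak p\in\operatorname{Spec}E$, let $w_{\mathfrak p}$ be the image of $w$ in the $E_{\mathfrak p}$-vector space $\tilde V_{\mathfrak p}$. Put
$$d_{\mathfrak p}(w)=\dim_{E_{\mathfrak p}}E_{\mathfrak p}[a]\,w_{\mathfrak p}.$$
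This is the degree of the minimal polynomial of $w_{\mathfrak p}$ under $a$. The sets $\{\mathfrak p:d_{\mathfrak p}(w)\le k\}$ are open, and $d_{g\mathfrak p}(gw)=d_{\mathfrak p}(w)$. Hence $d_{\mathfrak p}(w)\le n$ for $w\in Ge$, and $\int d_{\mathfrak p}(w)\,d\mu$ is the same for all $w\in Ge$.

Fix $w\in Ge$. Let $h_{\mathfrak p}$ be the least common multiple of the minimal polynomials of $e_{\mathfrak p}$ and $w_{\mathfrak p}$. A proper monic divisor of $h_{\mathfrak p}$ kills $e_{\mathfrak p}+sw_{\mathfrak p}$ for at most one $s\in K$. So for each $\mathfrak p$,
$$d_{\mathfrak p}(e+t^jw)=\deg h_{\mathfrak p}\quad\text{for all large } j.$$
Since $e+t^jw\in e+Ie=Ge$, dominated convergence gives
$$\int\deg h_{\mathfrak p}\,d\mu=\int d_{\mathfrak p}(e)\,d\mu .$$
Therefore, for almost all $\mathfrak p$, the minimal polynomial of $e_{\mathfrak p}$ kills $w_{\mathfrak p}$.

The vectors $v$ with $v_{\mathfrak p}=0$ almost everywhere form a submodule. It does not contain $e$, because $\operatorname{Ann}_E(e)=0$ implies $e_{\mathfrak p}\ne0$ for all $\mathfrak p$. So this submodule is zero. Consequently, if $p\in E[Y]$ and $p(a)e=0$, then $p(a)w=0$ for all $w\in Ge$, and hence $p(a)=0$. This shows that $\operatorname{Ann}_{E[a]}(e)=0$ and that $m(a)=0$.

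The $G$-invariant ring $E[a]$ is thus integral over $E$, so its primes are maximal. Each $E[a]_{\mathfrak p}$ has dimension at most $n$ over $E_{\mathfrak p}$, so the nilradical $\mathfrak n$ of $E[a]$ satisfies $\mathfrak n^n=0$. The submodule $\mathfrak n\tilde V$ is then proper, hence zero, and so $\mathfrak n=0$. Thus $E[a]$ is regular, which again contradicts maximality. ∎

### 4.3. Three observations

Fix $E$ as in Claim 1, and write $u_{\mathfrak p}$ for the image of $u\in E$ in the field $E_{\mathfrak p}\supseteq K$. The abelian group $E^\times$ is a $\mathbb ZG$-module under
$$\Bigl(\sum n_gg\Bigr)\bullet u=\prod g(u)^{n_g}.$$
Its submodule $B$ is killed by $I^c$. Let $B_0$ be the subgroup of those $b\in B$ that have a positive power in $Z(G)$.

Let $P$ be the image of $1+I_B$ in $E$. It is a multiplicative monoid, and it contains $1+t^jb$ for all $b\in B$ and $j\ge1$. If $f\in P$, then $fe\in Ge$ has zero annihilator in $E$. So $f$ is a non-zero-divisor, and $P\subseteq E^\times$.

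Square brackets denote basis elements of the integral group ring $\mathbb Z[E_{\mathfrak p}^\times]$.

**(a)** *Let $\xi=\sum n_gg\in\mathbb ZG$ and $\mathfrak p\in\operatorname{Spec}E$. If $\{(\xi\bullet f)_{\mathfrak p}:f\in P\}$ is finite, then $\sum n_g[g(b)_{\mathfrak p}]=0$ for every $b\in B$.*

The rational function $\prod_g(1+g(b)_{\mathfrak p}Y)^{n_g}$ takes some value at infinitely many of the points $Y=t^j$. So it is constant, and its zeros and poles cancel.

**(b)** *Let $\sigma\in G$ and $r\ge1$. If $\{((\sigma-1)^r\bullet f)_{\mathfrak p}:f\in P\}$ is finite for every $\mathfrak p$, then $\sigma\in B$.*

Otherwise $\sigma-1$ is nonzero and nilpotent on $B$. So there are $b,q\in B$ with $\sigma(b)=qb$ and $\sigma(q)=q\ne1$. Choose $\mathfrak p$ with $q_{\mathfrak p}\ne1$. By (a), $[b_{\mathfrak p}]([q_{\mathfrak p}]-1)^r=0$. This is impossible, because the integral group ring of an abelian group is reduced.

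**(c)** *Let $b\in B\setminus B_0$, $m\ge1$ and $\mathfrak p\in\operatorname{Spec}E$. As $\sigma_1,\dots,\sigma_c$ range over $G$, there is no finite bound on the size of*
$$\{\sigma(b)_{\mathfrak p}:\sigma\in\langle\sigma_1^m,\dots,\sigma_c^m\rangle\}.$$

Let $j$ be least such that $I^{j+1}$ kills some power $b^n$ with $n\ge1$. Then $1\le j<c$. The map
$$\omega(\sigma_1,\dots,\sigma_j)=(\sigma_1-1)\cdots(\sigma_j-1)\bullet b^n$$
takes values in $Z(G)\subseteq K^\times$ and is multiplicative in each variable. By the minimality of $j$, there is no finite bound on the orders of its values.

Suppose that the displayed set always has at most $s$ elements. Each power
$$\omega(\sigma_1,\dots,\sigma_j)^{im^j}=\omega(\sigma_1^{im},\sigma_2^m,\dots,\sigma_j^m)$$
is a product of $2^j$ factors $\sigma(b)^{\pm n}$, with a fixed pattern of signs and with $\sigma\in\langle\sigma_1^m,\dots,\sigma_j^m\rangle$. Since $K$ embeds in $E_{\mathfrak p}$, every value of $\omega$ then has order at most $m^js^{2^j}$. This is a contradiction.

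### 4.4. End of the proof

Let $U=\{g\in G:ge\in E^\times e\}$, a subgroup of $G$ containing $B$. Define $\alpha:U\to E^\times$ by $ge=\alpha(g)e$. This is well defined by Claim 1, and
$$\alpha(gh)=\alpha(g)\,g(\alpha(h)),\qquad \alpha(b)=b\ \ (b\in B),\qquad P\subseteq\alpha(U).$$

**Claim 2.** $U=B$.

Claim 2 finishes the proof. It gives $P\subseteq B$, so $(\sigma-1)^c\bullet f=1$ for all $\sigma\in G$ and $f\in P$. By (b), $G=B$ is abelian, which is the required contradiction.

*Proof of Claim 2.* Suppose that $U\ne B$. Choose $z\in U\setminus B$ whose image in $U/B$ is central, and put $\beta=\alpha(z)$. For $f\in P$, choose $g\in U$ with $\alpha(g)=f$, and write $zg=b_0gz$ with $b_0\in B$. Applying $\alpha$ gives $\beta\,z(f)=b_0\,f\,g(\beta)$, that is,
$$(z-1)\bullet f=\beta^{-1}\,b_0\,g(\beta). \tag{3}$$
Here $b_0$ and $g$ depend on $f$, but $\beta$ does not.

*Case 1: $B_0=B$.* Then $Q$ is algebraic over $K$. So all $G$-conjugates of $\beta$ are roots of one nonzero polynomial over $K$, and they have only finitely many images in each $E_{\mathfrak p}$. By (3),
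$$(z-1)^{c+1}\bullet f=(z-1)^c\bullet\bigl(\beta^{-1}g(\beta)\bigr).$$
The right side is a product of a fixed number of conjugates of $\beta^{\pm1}$. So (b) gives $z\in B$, a contradiction.

*Case 2: $B_0\neq B$.* Write $\beta=\beta_1/\beta_2$, where $\beta_1$ and $\beta_2$ are $K$-linear combinations of elements $b_1,\dots,b_k\in B$, and $\beta_2\in\Sigma\subseteq E^\times$. Put
$$h=1+c+\dots+c^{c-1},\qquad r=(k+1)h .$$
We first prove the following statement.

> (∗) Let $F\le G$ be generated by $c$ elements, let $b\in B$, and let $\mathfrak p\in\operatorname{Spec}E$. Then the elements $D_\sigma=[\sigma(z(b))_{\mathfrak p}]-[\sigma(b)_{\mathfrak p}]$, for $\sigma\in F$, span a group of rank at most $r$.

Let $F=\langle\sigma_1,\dots,\sigma_c\rangle$. The additive group $\mathbb ZF/I_F^c$ is spanned by the products $\xi_1,\dots,\xi_h$ of fewer than $c$ factors $\sigma_i-1$. So for each $\sigma\in F$ there are integers $n_{\sigma,i}$ such that
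$$\sigma(b')=\prod_{i=1}^h(\xi_i\bullet b')^{n_{\sigma,i}}\qquad\text{for all }b'\in B. \tag{4}$$

Let $\Phi\subseteq F$ be finite, and let $\kappa$ be an algebraic closure of $E_{\mathfrak p}$. Consider the monoid homomorphism
$$\theta:P\to(\kappa^\times)^\Phi,\qquad\theta(f)=\bigl((\sigma(z-1)\bullet f)_{\mathfrak p}\bigr)_{\sigma\in\Phi}.$$
The element $g(\beta)$ is a fixed rational expression over $K$ in $g(b_1),\dots,g(b_k)$, and its denominator is a unit of $E$. By (3) and (4), there is therefore a rational map on $\kappa^r$, independent of $f$, whose value at the point
$$\bigl((\xi_i\bullet b')_{\mathfrak p}\bigr),\qquad 1\le i\le h,\quad b'=b_0,\,g(b_1),\dots,g(b_k),$$
is defined and equals $\theta(f)$. Hence the Zariski closure of $\theta(P)$ has dimension at most $r$.

This closure is a closed submonoid of a torus, so it is an algebraic subgroup. The characters $(n_\sigma)\in\mathbb Z^\Phi$ that are trivial on it thus form a subgroup of corank at most $r$. By (a), applied to $\xi=\sum_\sigma n_\sigma\sigma(z-1)$, each such character satisfies $\sum_\sigma n_\sigma D_\sigma=0$. This proves (∗).

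Both $B_0$ and $C_B(z)$ are proper subgroups of $B$, so we can choose $b\in B$ outside their union. Put $q=z(b)b^{-1}\ne1$, and choose $\mathfrak p$ with $q_{\mathfrak p}\ne1$.

Let $F\le G$ be generated by $c$ elements. Each $D_\sigma$ involves at most two basis elements, so by (∗) at most $2r$ basis elements occur in all the nonzero $D_\sigma$ together. Also, $D_\sigma\ne0$ exactly when $\sigma(q)_{\mathfrak p}\ne1$. Consequently
$$\#\{\sigma(b)_{\mathfrak p}:\sigma\in F,\ \sigma(q)_{\mathfrak p}\ne1\}\le2r,\qquad \#\{\sigma(q)_{\mathfrak p}:\sigma\in F\}\le4r^2+1. \tag{5}$$

By the second inequality and (c), we have $q\in B_0$. Say $q^n\in Z(G)$ with $n\geq 1$, and put $m=n\cdot c!$. Then $n$ divides $\binom mi$ for $1\le i<c$. Both $nI$ and $I^c$ kill $q$, so for every $\sigma\in G$ the element
$$\sigma^m-1=\sum_{i\ge1}\binom mi(\sigma-1)^i$$
kills $q$. Thus every group $F=\langle\sigma_1^m,\dots,\sigma_c^m\rangle$ fixes $q$. The first inequality in (5) now contradicts (c).

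This proves Claim 2, and with it Proposition 2. ∎

## 5. Proof of Theorem C

**Lemma 3.** *Let $F$ be a finitely generated nilpotent group and $V$ a cyclic $\mathbb ZF$-module. Let $D\trianglelefteq F$ consist of elements that are locally unipotent on $V$. If $\xi\in\mathbb ZF$ is nilpotent on $\bar V=V/I_DV$, then $\xi$ is nilpotent on $V$.*

*Proof.* The group $D$ has a finite central series with cyclic factors. We first show, by induction on the length of this series, that $I_D$ is nilpotent on every cyclic $\mathbb ZD$-module $V_0$ on which all elements of $D$ are locally unipotent.

Let $z$ generate the lowest nontrivial term. Since $z$ is central and $V_0$ is cyclic, $(z-1)^kV_0=0$ for some $k$. By induction, $I_D^lV_0\subseteq(z-1)V_0$ for some $l$. Hence $I_D^{kl}V_0=0$.

Apply this to $\mathbb ZDv$, where $v$ generates $V$. Since $D$ is normal in $F$, we obtain $I_D^nV=0$ for some $n$.

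Each factor $I_D^jV/I_D^{j+1}V$ is an $F$-quotient of $(D/D')^{\otimes j}\otimes\bar V$, through the map
$$d_1\otimes\dots\otimes d_j\otimes w\mapsto(d_1-1)\cdots(d_j-1)w.$$
The group $F$ acts nilpotently on $(D/D')^{\otimes j}$. Hence $V$ has a finite series whose factors are quotients of modules $C\otimes\bar V$ with $F$ acting trivially on $C$. The element $\xi$ is nilpotent on each of these factors. ∎

**Lemma 4.** *Let $G$ be nilpotent, $H\trianglelefteq G$, and $W=\mathbb ZGe$. Suppose that $y$ is unipotent on $W/I_DW$ whenever $y\in H$, $D\trianglelefteq G$ and $[y,G]\subseteq D$. Then every element of $H$ is locally unipotent on $W$.*

*Proof.* We prove this for $y\in H\cap\gamma_i(G)$ by descending induction on $i$. Put $D=H\cap\gamma_{i+1}(G)$. By hypothesis, $(y-1)^ke\in I_DW$ for some $k$.

Given $w\in W$, choose a finitely generated subgroup $F\ni y$ so large that $V=\mathbb ZFe$ contains $w$ and $(y-1)^ke\in I_{D\cap F}V$. Since $[y,F]\subseteq D\cap F$, the element $(y-1)^k$ kills $V/I_{D\cap F}V$. By the induction hypothesis and Lemma 3, $y-1$ is nilpotent on $V$. ∎

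*Proof of Theorem C.* Let $M=N/N'$ and $W=W(N')$.

If $x\in G$ is locally unipotent on $M$, then it is locally unipotent on all tensor powers of $M$. By (T), it is then locally unipotent on each $\gamma_i(N)/\gamma_{i+1}(N)$. The map $a\mapsto x*a$ induces $x-1$ on these factors. So for every $a\in A$ there is $k$ with $x*_ka=0$.

**Part 1.** Property (1) passes to quotients of $W$. By Proposition 2 and Lemma 4 with $H=G'$, every element of $G'$ is locally unipotent on $W$. This gives the first statement.

The skew braces whose multiplicative and additive classes are at most $c$ and $d$ form a variety. Apply the first statement to its free object on three generators $g,h,a$. We obtain an integer $k$ such that $[g,h]_\circ*_ka=0$ is an identity of the variety.

**Part 2.** Let $S$ be a simple section of $M$. If $G'$ acted nontrivially on $S$, then some $y\in G'$ would act as a nontrivial central element of the image of $G$. By Schur's lemma $y-1$ would be injective on $S$, contradicting local unipotence. So $\mathbb ZG/\operatorname{Ann}(S)$ is commutative, and hence is a field.

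Suppose that $IS\ne0$. Then some $s\in1+I$ annihilates $S$. By (1), $se=ge$ for some $g\in G$. The element $\xi=1-g^{-1}s$ kills $e$ and acts as the identity on $S$.

Let $w\in M$ represent a nonzero element of $S$. Choose a finitely generated subgroup $F\le G$ with $\xi\in\mathbb ZF$ and $w\in V=\mathbb ZFe$. The module $V/I_{F'}V$ is generated by $e$ over a commutative ring, so $\xi$ kills it. By Lemma 3 with $D=F'$, some power of $\xi$ kills $w$. This contradicts the fact that $\xi$ is the identity on $S$.

**Part 3.** Suppose that all commutative sections are nil. For $D\trianglelefteq G$, we have $W/I_DW=W(L)$ for some left ideal $L\supseteq N'$. If $[y,G]\subseteq D$, then by Lemma 1 the element $y-1$ acts on this module as an element of the nil ring $R(L)$. Lemma 4 with $H=G$ shows that every $x\in G$ is locally unipotent on $W$, as required.

For the converse, take $x=a$ and pass to a commutative section. ∎

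## References

1. B. Amberg, S. Franciosi, F. de Giovanni, *Groups with a nilpotent triple factorisation*, Bull. Austral. Math. Soc. 37 (1988).
2. F. Cedó, A. Smoktunowicz, L. Vendramin, *Skew left braces of nilpotent type*, Proc. Lond. Math. Soc. (3) 118 (2019), 1367–1392; arXiv:1806.01127.
3. G. Cherlin, *On $\aleph_0$-categorical nilrings. II*, J. Symbolic Logic 45 (1980), 291–301.
4. G. Cherlin, J. Reineke, *Categoricity and stability of commutative rings*, Ann. Math. Logic 9 (1976), 367–399.
5. M. Ferrara, M. Invitti, M. Trombetti, F. O. Wagner, *Skew braces from a model-theoretic point of view 1*, arXiv:2508.17951.
6. M. Ferrara, M. Invitti, M. Trombetti, F. O. Wagner, *Bisoluble and binilpotent skew braces of finite Morley rank*, arXiv:2609.27999.
7. P. Hall, *Some sufficient conditions for a group to be nilpotent*, Illinois J. Math. 2 (1958), 787–801.
8. A. Pillay, *On groups and fields definable in o-minimal structures*, J. Pure Appl. Algebra 53 (1988), 239–255.
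9. A. Smoktunowicz, *On Engel groups, nilpotent groups, rings, braces and the Yang–Baxter equation*, Trans. Amer. Math. Soc. 370 (2018), 6535–6564.
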